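\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Lb}{\bar\Lambda}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Heavy-light mesons with a dressed quark-gluon vertex:\\
partitioning-free masses and the heavy-quark limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Munczek-Nemirovsky model, corrections to rainbow-ladder (RL) truncation from a
dressed quark-gluon vertex can be summed to all orders. For heavy-light mesons the
published corrections are smaller than a spurious dependence on the momentum-partitioning
parameter $\eta$. We show that $-d\ln M/d\eta$ equals the net quark number of a solution
of mass $M$, so that only stationary points have the quantum numbers of a meson. We then
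solve the heavy-quark limit analytically. In RL truncation, the excess of the meson mass
over the current-quark masses vanishes at every stationary point. The resummed vertex
creates a stationary pseudoscalar-vector doublet whose excess tends to $0.39$~GeV, with a
$1/m_Q$ hyperfine splitting given in closed form. At the physical quark masses, dressing
raises the $D$ and $B$ masses by about 7\% and 6\%, opposite in sign to the comparison at
fixed $\eta$. We also prove that heavy quarkonia have no solution at odd orders of the
vertex expansion.

\medskip\noindent
\textbf{Keywords} Heavy-light mesons $\cdot$ Dyson-Schwinger equations $\cdot$
Bethe-Salpeter equation $\cdot$ Heavy-quark symmetry
\end{abstract}

\section{Motivation}

A meson with one heavy and one light quark is constrained by both chiral and heavy-quark
symmetry \cite{Neubert}. This makes it a demanding test for truncations of the
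Dyson-Schwinger equations (DSEs) and the Bethe-Salpeter equation (BSE). With realistic
interactions, work beyond rainbow-ladder (RL) truncation is numerical; see, e.\,g.,
\cite{Qin} for heavy-light and \cite{Ferreira} for light mesons. The interaction of
Munczek and Nemirovsky \cite{MN} is much cruder, but it allows an infinite series of vertex
corrections to be summed together with a consistent BSE kernel \cite{Bender,Bhagwat}.

G\'omez-Rocha, Hilger, and Krassnigg applied this scheme to unequal quark masses
\cite{GHK1}. They found corrections to RL truncation of about 7\%, 5\%, and 2\% for the
$K$, $D$, and $B$ masses. However, the masses depend on the momentum-partitioning parameter
$\eta$, with quoted errors of up to 10\%, 15\%, and 12\%. Their later pseudoscalar
\cite{GHK2} and vector \cite{GHK3} studies are, to our knowledge, the most complete ones in
this scheme. These also treat $\eta$ as a systematic error, and they leave the check of
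heavy-quark symmetry as a goal.

Here we remove $\eta$ as a free parameter and carry out that check for the masses. Two
earlier ideas enter. Burden, Roberts, and Thomson \cite{BRT} fixed the partitioning in a
model kaon amplitude by demanding that the $K^0$ be neutral; see also \cite{HP}. We adopt
this principle and show that in the present scheme it is equivalent to stationarity of the
mass. Burden and Liu \cite{BL} obtained spin degeneracy in the static limit of the ladder
BSE, and Burden \cite{Burden} gave the static quark propagator for the interaction of
\cite{MN} with bare and Ball-Chiu vertices. We solve the bound-state problem in this limit
with the resummed vertex and its kernel.

All numbers below were obtained by hand from the displayed formulas. We work in Euclidean
space.

\section{Setup and interaction model}

The gluon propagator is proportional to $\G^2\delta^4(k)$, and we use units with $\G=1$.
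The quark propagator and the quark-gluon vertex obey \cite{Bhagwat}
\begin{equation}\label{dse}
S^{-1}=i\gamma\cdot p+m+\gamma_\mu S\,\Gamma_\mu ,\qquad
\Gamma_\mu=\gamma_\mu-\C\,\gamma_\rho S\,\Gamma_\mu S\gamma_\rho .
\end{equation}
Let the label 1 refer to the heavier flavor at momentum $\eta P$, and the label 2 to the
lighter one at momentum $-(1-\eta)P$. With $\chi=S_1\Gamma S_2$, the BSE for the amplitude
$\Gamma$ is \cite{GHK2,GHK3}
\begin{align}
-2\Gamma&=\gamma_\mu\chi\,\Gamma^{(2)}_\mu+\Gamma^{(1)}_\mu\chi\gamma_\mu
+\gamma_\mu S_1\Lambda_\mu+\Lambda_\mu S_2\gamma_\mu ,\label{bse}\\
\Lambda_\mu&=-\C\,\gamma_\rho\big[\chi\,\Gamma^{(2)}_\mu S_2+S_1\Gamma^{(1)}_\mu\chi
+S_1\Lambda_\mu S_2\big]\gamma_\rho .\label{lam}
\end{align}
At order $n$, one replaces $\Gamma_\mu$ and $\Lambda_\mu$ by their Taylor polynomials of
degree $n$ in $\C$ at fixed propagators. Thus $n=0$ is RL truncation. By $n=\infty$ we mean
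the exact solution of the linear equations for $\Gamma_\mu$ and $\Lambda_\mu$. We take
$\C>0$. For numbers we use the parameters of \cite{GHK1}: $\C=0.51$, $\G=0.69$~GeV, and
$m_{u,s,c,b}=0.01$, $0.166$, $1.33$, $4.62$~GeV.

\paragraph{Propagator and vertex.}
For $p=(\vec0,iE)$ and $\Pi_\pm=(1\pm\gamma_4)/2$, write
\[
S=a\Pi_++b\Pi_-,\qquad \Gamma_4=x\Pi_+-y\Pi_-,\qquad \Gamma_i=z\gamma_i\quad(i=1,2,3).
\]
Since $\gamma_\rho\Pi_\pm\gamma_\rho=\Pi_\pm+3\Pi_\mp$, the quark DSE becomes
\begin{equation}\label{gap}
1/a=m-E+ax+3bz,\qquad 1/b=m+E+by+3az .
\end{equation}
The vertex equation gives $x=1-\C(a^2x-3b^2y)$, $y=1-\C(b^2y-3a^2x)$, and $z=1+2\C abz$.
With $\xi=\C ab$, the solution is
\begin{equation}\label{xyz}
x=\frac{1+4\C b^2}{\Delta},\quad y=\frac{1+4\C a^2}{\Delta},\quad z=\frac1{1-2\xi},\quad
\Delta=(1-2\xi)(1+4\xi)+\C(a-b)^2 .
\end{equation}
Reversing the sign of $E$ exchanges $a\leftrightarrow b$ and $x\leftrightarrow y$.

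At $E=0$ one has $a=b$ and $1/a=m+4az$. This equation has exactly one positive solution
(with $\xi<1/2$ if $n=\infty$). We continue it along real $E$ as long as it remains finite
and the Jacobian of Eq.~\eqref{gap} remains invertible. All statements below concern this
\emph{regular branch}, on which $a,b>0$.

\paragraph{The mass equation.}
In the rest frame $P=(\vec0,iM)$, set $E_1=\eta M$ and $E_2=(1-\eta)M$. Then
$S_1=a_1\Pi_++b_1\Pi_-$ and $S_2=b_2\Pi_++a_2\Pi_-$, where $a_j,b_j$ are evaluated at
$E_j$. Write $\chi=(u\Pi_++v\Pi_-)T$, with $T=\gamma_5$ for a pseudoscalar (PS) and
$T=\vec\epsilon\cdot\vec\gamma$ for a vector (V). Then $\gamma_iT\gamma_i=-\kappa T$, with
$\kappa=3$ and $\kappa=1$, respectively.

We split $\gamma_iT$ into pieces $T_i$ that commute with $\gamma_4$ and satisfy
\[
\gamma_iT=\sum T_i,\quad T\gamma_i=\sum\tau T_i,\quad \gamma_iT_i=dT,\quad
T_i\gamma_i=\tau dT,\quad \gamma_jT_i\gamma_j=kT_i .
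\]
For PS there is one piece, $\gamma_i\gamma_5$, with $(d,\tau,k)=(3,-1,1)$. For V there are
two: $\epsilon_i$ with $(1,1,3)$, and $\frac12[\gamma_i,T]$ with $(2,-1,-1)$. Define
\[
L_k=\begin{pmatrix}1&k\\k&1\end{pmatrix},\qquad
W=\diag(w_+,w_-)=\diag(a_1a_2,\,b_1b_2),\qquad \widetilde W=\diag(a_1b_2,\,b_1a_2).
\]
The map $X\mapsto\gamma_\rho X\gamma_\rho$ acts as $-L_\kappa$ on the coefficients of
$\Pi_\pm T$, and as $L_k$ on those of $\Pi_\pm T_i$. Let $\lambda$ be the pair of
coefficients of $\Lambda_4$, and $\tilde\lambda$ that of one piece of $\Lambda_i$.
Equation~\eqref{lam} then reads
\[
\lambda=\C L_\kappa\Big[R\binom uv+W\lambda\Big],\qquad
\tilde\lambda=-\C L_k\Big[\widetilde R\binom uv+\widetilde W\tilde\lambda\Big],
\]
\[
R=\diag(a_1x_1-a_2x_2,\ b_2y_2-b_1y_1),\qquad
\widetilde R=\begin{pmatrix}\tau z_2b_2&z_1a_1\\ z_1b_1&\tau z_2a_2\end{pmatrix}.
\]
Inserting the solutions into Eq.~\eqref{bse}, we find that the BSE has a nonzero solution
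exactly when
\begin{equation}\label{F}
F(E_1,E_2):=\det\big(1-\tfrac12W\K\big)=0,
\end{equation}
where
\begin{align}
\K={}&\begin{pmatrix}x_1+x_2&\kappa(z_1+z_2)\\ \kappa(z_1+z_2)&y_1+y_2\end{pmatrix}
-\C\begin{pmatrix}a_1-a_2&0\\0&b_2-b_1\end{pmatrix}L_\kappa(1-\C WL_\kappa)^{-1}R\nonumber\\
&+\C\sum_{\rm pieces}d\begin{pmatrix}\tau b_2&b_1\\a_1&\tau a_2\end{pmatrix}
L_k(1+\C\widetilde WL_k)^{-1}\widetilde R .\label{K}
\end{align}
At finite $n$ one takes the Taylor polynomial of $\K$ in $\C$ at fixed $a_j,b_j$.

This is the kernel of \cite{GHK2,GHK3} in another basis, so it can be checked against their
tables. For the kaon at $\eta=1$, Eq.~\eqref{F} gives $M=0.630$ at $n=\infty$ and $0.695$ at
$n=0$. The ratio agrees with $0.438/0.483$ from Table~IV of \cite{GHK2}. For the $\rho$ at
$\eta=1/2$ it gives $1.109$ and $1.435$. The relative difference $0.294$ is the one in
Table~I of \cite{GHK3}. Their masses in GeV lie about 0.7\% above ours, presumably because
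the quoted $\G$ is rounded.

\paragraph{Quark number fixes the partitioning.}
Couple a constant potential $\mu_1$ to the number of quarks of flavor 1, and $\mu_2$ to the
number of antiquarks of flavor 2. The numbers carried by a state are measured by its energy
shift, $N_j=-\partial M/\partial\mu_j$ at $\mu_1=\mu_2=0$. A meson must have $N_1=N_2=1$.
Write $F_j=\partial F/\partial E_j$.

\begin{proposition}\label{number}
At any order $n$, let $M>0$ be a simple root of $F(\eta M,(1-\eta)M)=0$. Then
\begin{equation}\label{sumrule}
\eta N_1+(1-\eta)N_2=1,\qquad \frac{d\ln M}{d\eta}=N_2-N_1 .
\end{equation}
The conditions $N_1=N_2=1$, $dM/d\eta=0$, and $F_1=F_2$ are equivalent.
\end{proposition}

\begin{proof}
The potentials enter the bare propagators through $E_j\to E_j+\mu_j$. The interaction
transfers no momentum, so the exact mass equation becomes
$F(\eta M+\mu_1,(1-\eta)M+\mu_2)=0$. Implicit differentiation gives
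\[
N_j=\frac{F_j}{\eta F_1+(1-\eta)F_2},\qquad
\frac{dM}{d\eta}=\frac{M(F_2-F_1)}{\eta F_1+(1-\eta)F_2},
\]
and all claims follow.
\end{proof}

We call such a solution \emph{number conserving}. It is determined by
\begin{equation}\label{crit}
F=0,\qquad F_1=F_2\ne0,\qquad M=E_1+E_2,
\end{equation}
in which $\eta$ no longer appears. For a smooth interaction, a shift of the loop momentum
guarantees the correct charges for every $\eta$ \cite{MT}. Here the amplitude sits at a
single relative momentum. Different values of $\eta$ therefore describe different
solutions, and these generically carry a nonzero baryon number $(N_1-N_2)/3$. For equal
masses $F$ is symmetric, so the customary $\eta=1/2$ is number conserving.

\paragraph{A heavy quark.}
We need the regular branch for $m\to\infty$ and $E\ge0$. Define
\begin{equation}\label{omega}
\omega(g)=f(g)-\frac1g,\qquad f(g)=\frac{g}{1+\C g^2},
\end{equation}
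with $f$ truncated in $\C$ at finite $n$. Fix $g_0>0$. For $a\le g_0$ and small $b$, the
functions $x,y,z$ and their derivatives are bounded. At $E=0$ we have $a=b<1/m$. By
continuity, Eq.~\eqref{gap} gives
\begin{equation}\label{heavy}
b=O(1/m),\qquad E=m+\omega(a)+O(1/m),
\end{equation}
uniformly until $a$ first reaches $g_0$. The Jacobian of Eq.~\eqref{gap} has diagonal
entries $\omega'(a)+O(b)$ and $b^{-2}+O(1)$, and bounded off-diagonal entries.

Suppose that $\omega'$ has a positive lower bound on $(0,g_0]$. Then this Jacobian is
invertible for large $m$, and the branch reaches $a=g_0$ with
$dE/da=\omega'(a)[1+O(1/m)]$. On compact subsets of $(0,g_0]$, adding the two
equations~\eqref{gap} gives $1/b=2m+O(1)$. By the implicit function theorem, $b$ and $E-m$
are analytic in $(a,1/m)$ there.

As a first application we explain the absence of quarkonium solutions at odd $n$, which was
observed numerically in \cite{Bhagwat,GHK1}. For odd $n$ let
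\[
\C_n=\max_{s\ge0}\frac{s(1-s^{n+1})}{1+s}.
\]
The maximum is attained at some $s<1$, so $\C_n<1/2$. For example, $\C_1=1/4$.

\begin{proposition}
Let $n$ be odd and $\C>\C_n$. If $m_1$ and $m_2$ are both sufficiently large, there is no
PS or V solution for any $\eta\in[0,1]$. For $\C=0.51$ this applies to every odd $n$.
\end{proposition}

\begin{proof}
With $s=\C g^2$ we have $f(g)=g(1-s^{n+1})/(1+s)$. Hence $gf(g)\le\C_n/\C$, and
$\omega(g)\to-\infty$ as $g\to\infty$. Choose $g_0>1$ with $\omega(g_0)<\omega(1)-1$. The
branch would have to pass $a=1$ before reaching $a=g_0$, but Eq.~\eqref{heavy} assigns a
smaller $E$ to the latter point. Thus $a_j<g_0$ and $b_j=O(1/m_j)$.

At $b_1=b_2=0$, Eq.~\eqref{K} gives $\K_{11}/2=[f(a_1)+f(a_2)]/(a_1+a_2)$. This is an
identity in $\C$, so it holds at each order. As $F$ is a polynomial in $a_j,b_j$,
\[
F=\frac{a_2[1-a_1f(a_1)]+a_1[1-a_2f(a_2)]}{a_1+a_2}+O\Big(\frac1{m_1}+\frac1{m_2}\Big)
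\]
uniformly. The first term is at least $1-\C_n/\C>0$.
\end{proof}

\section{Results and Discussion}

We now compare the number-conserving solutions at $n=0$ and $n=\infty$.

\paragraph{Rainbow-ladder truncation.}
Here $x=y=z=1$ and $F=(1-w_+)(1-w_-)-\kappa^2w_+w_-$.

\begin{theorem}\label{RL}
Let $n=0$ and fix $m_2\ge0$. Along any sequence of number-conserving PS or V solutions with
$\eta\in[0,1]$ and $m_1\to\infty$, one has $E_2\to\infty$ and $M-m_1-m_2\to0$.

For $m_2=0$ and any $m_1>0$, there is exactly one number-conserving PS solution with
$\eta\in[0,1]$. It has
\begin{equation}\label{RLmass}
\eta=0,\qquad M^2=m_1\Big(B_0-\frac1{B_0}\Big),\qquad B_0=\frac{m_1+\sqrt{m_1^2+16}}2 .
\end{equation}
\end{theorem}

\begin{proof}
Adding the equations~\eqref{gap} gives $2m=(a+b)[1/(ab)-4]$, so $ab\le1/4$.
Differentiating them with respect to $E$ gives
\begin{equation}\label{der}
a'=\frac{4+b^{-2}}J,\qquad b'=-\frac{4+a^{-2}}J,\qquad
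J=(1+a^{-2})(1+b^{-2})-9\ge a^{-2}+b^{-2}+8 .
\end{equation}
The branch therefore exists for all $E$. For $E\ge0$ it has $b\le1/2$ and $1/b>m+E$.

Put $\alpha=a_1+a_2$, $\beta=b_1+b_2$, and $m_+=m_1+m_2$. Summing Eq.~\eqref{gap} over the
two flavors gives
\begin{equation}\label{RLsum}
M-m_+=3\beta-\alpha(1/w_+-1),\qquad M+m_+=\beta(1/w_--1)-3\alpha .
\end{equation}
On a solution, $1/w_+-1=\kappa^2w_-/(1-w_-)$. Since $\alpha w_-\le\beta/4$ and
$w_-\le1/4$, it follows that
\[
0\le M-m_+\le3\beta\le 3/m_1+3/E_2 .
\]

It remains to show that $E_2\to\infty$. Otherwise $E_2$ converges along a subsequence.
There $b_1\to0$, $w_+\to1$, and $a_1\to1/a_2$, and Eq.~\eqref{der} gives $b_1'\to0$. Hence
$F_j+a_j'/a_j\to0$. The first of the equations~\eqref{gap} gives
$a'/a=(1-3b')/(a+1/a)$. Therefore
\begin{equation}\label{violation}
N_2/N_1=F_2/F_1\to1-3b_2'>1,
\end{equation}
which contradicts number conservation.

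For PS, write $F=0$ as $1/w_+-1=3t$ and $1/w_--1=3/t$. Equation~\eqref{RLsum} then gives
$t=(M-m_+)/(M+m_+)$, the form taken here by the pseudoscalar mass formula of \cite{MRT}.
Consequently
\begin{equation}\label{RLPS}
\frac1{a_1b_1a_2b_2}=16+\frac{12m_+^2}{M^2-m_+^2}.
\end{equation}
For $m_2=0$ we have $a_2b_2=1/4$, so $M$ is stationary exactly when $(a_1b_1)'=0$. By
Eq.~\eqref{der}, $(ab)'=(a-b)[1/(ab)-4]/J$. For $m_1>0$ this vanishes only at $E_1=0$.
There $a_1=b_1=1/B_0$ and $a_2+b_2=\sqrt{1+M^2}$, so that
$F=1-\sqrt{1+M^2}/B_0-2/B_0^2$. Its only positive root is simple and is given by
Eq.~\eqref{RLmass}.
\end{proof}

Thus RL truncation has no number-conserving solution with heavy-quark kinematics, in which
the light antiquark carries a bounded energy. The violation is large. For $m_2=0$ one has
$2b_2=\sqrt{1+E_2^2}-E_2$, and the limit in Eq.~\eqref{violation} is about 2 at $E_2=0.38$.
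This energy corresponds to the choice $\eta=0.95$ made for the $B$ meson in \cite{GHK1}.

\paragraph{The $K$, $D$, and $B$ masses.}
For $n=0$, Eq.~\eqref{RLPS} turns the stationarity condition into
$(\ln a_1b_1)'=(\ln a_2b_2)'$. For $n=\infty$, Eq.~\eqref{F} gives the following points
$(E_2,M)$ in units of $\G$:
\begin{align*}
K:&\quad(0,\ 0.630),\quad(0.140,\ 0.631),\quad(0.277,\ 0.621);\\
D:&\quad(0.140,\ 2.502),\quad(0.277,\ 2.524),\quad(0.388,\ 2.511),\quad(0.463,\ 2.491);\\
B:&\quad(0.388,\ 7.315),\quad(0.463,\ 7.316),\quad(0.520,\ 7.305).
\end{align*}
Each set brackets a maximum, which we locate by interpolation. The results are in
Table~\ref{masses}. They are numerical estimates, and the theorems do not rely on them.

\begin{table}[ht]
\centering
\begin{tabular}{c|cc|cc|c}
 &\multicolumn{2}{c|}{$n=0$}&\multicolumn{2}{c|}{$n=\infty$}&change relative\\
 &$\eta$&$M$ [GeV]&$\eta$&$M$ [GeV]&to RL\\\hline
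$K$&0.05&0.451&0.88&0.436&$-3.3\%$\\
$D$&$<0.01$&1.634&0.89&1.742&$+6.6\%$\\
$B$&$<0.01$&4.771&0.94&5.049&$+5.8\%$
\end{tabular}
\caption{Number-conserving pseudoscalar solutions. The value $\eta=E_1/M$ is an output of
Eq.~\eqref{crit}.}
\label{masses}
\end{table}

At a common $\eta$, dressing lowers the $D$ and $B$ masses by 59 and 124~MeV \cite{GHK2}.
That comparison, however, involves RL solutions with the wrong quark numbers. Between
number-conserving solutions, dressing raises the masses by about 110 and 280~MeV, towards
the experimental values. For the $B$ we find a second stationary point at $n=\infty$. It is
a minimum of about $4.98$~GeV at $E_2\approx0.67$, just before the light-quark branch ends.
Using it would give $+4.5\%$.

\paragraph{The heavy-quark limit with the resummed vertex.}
From now on $n=\infty$. We write $g=a_1$ and drop the label 2 on light-quark quantities. At
$b_1=0$ one has $x_1=1/(1+\C g^2)$ and $z_1=1$, and $\sum d=3$ in both channels. Hence
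Eq.~\eqref{K} gives, for PS and V alike,
\[
\K_{11}=\frac{x_1(1-\C g^2)+x(1-\C a^2)}{1-\C ga}+\frac{3\C zb^2}{1+\C gb}.
\]
Using $x=(1+3\C b^2y)/(1+\C a^2)$, we obtain $F=1-\Phi(g)$ with
\begin{equation}\label{Phi}
\Phi(g)=\frac{ga\,(1+\C ga)}{(1+\C g^2)(1+\C a^2)}
+\frac{3\C b^2}2\left[\frac{1-\C a^2}{1+\C a^2}\,\frac{y\,ga}{1-\C ga}
+\frac{z\,ga}{1+\C gb}\right].
\end{equation}
To state the hyperfine splitting, let $\rho=\C/(1-\C ga)$, $\sigma=\C/(1+\C gb)$,
$X=f(g)-ax$, and
\begin{align}
k_{12}&=1+z-\rho by(g-a)+\sigma b(za-g),\qquad k_{21}=1+z-\rho bX-\sigma zb(g-a),\nonumber\\
H&=\tfrac12k_{12}k_{21}-\rho^2X(g-a)-\sigma(1+z)+\sigma^2zab .\label{H}
\end{align}

\begin{theorem}\label{main}
Let $\C>3/8$ and fix $m_2\ge0$. Let $I$ be a compact interval of light-quark energies $E$
on which $1/3<\C a^2<1$ and $\xi<1/2$.
\begin{enumerate}
\item[(i)] For $E\in I$, the equation $\Phi(g)=1$ has exactly one root in $(0,1/(\C a))$.
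For large $m_1$ there are PS and V solutions that satisfy, uniformly on $I$,
\begin{align}
M_{\rm PS,V}&=m_1+\Lb(E)+O(1/m_1),&\Lb(E)&=E+\omega(g),\label{static}\\
M_{\rm V}^2-M_{\rm PS}^2&=\mathcal H(E)+O(1/m_1),&
\mathcal H(E)&=4gab\,H\,\frac{\omega'(g)}{\Phi'(g)} .\label{hfs}
\end{align}
\item[(ii)] Suppose that $\Lb_*=\max_I\Lb$ exceeds the values of $\Lb$ at both ends of $I$.
Then, for large $m_1$, each channel has a number-conserving solution with
\[
M=m_1+\Lb_*+O(1/m_1),\qquad 1-\eta=O(1/m_1).
\]
If the maximum is attained at a single point $E_*$, then
$M_{\rm V}^2-M_{\rm PS}^2\to\mathcal H(E_*)$ for these solutions.
\item[(iii)] For $\C=0.51$ and $m_2=0$ there is such an interval $I$ on which $\Lb_*$ exceeds
both end values, and $\Lb_*>0.569\,\G$. The same holds for all nearby $\C$ and all
sufficiently small $m_2\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The derivative of the first term of $\Phi$ has the sign of $1+2\C ga-\C g^2$. This
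concave function equals 1 at $g=0$ and $3-1/(\C a^2)>0$ at $g=1/(\C a)$, so it is positive
in between. The other two terms also increase, because $\xi<1/2$ implies $y,z>0$. Hence
$\Phi$ rises from 0 to $\infty$ with $\Phi'>0$, and the root is unique and simple.

At the root, $s=\C g^2<1/(\C a^2)<3$. For $0<s\le3$,
\[
s\,\omega'(g)=\C-\frac{s(s-1)}{(1+s)^2}\ge\C-\frac38>0 .
\]
By the discussion following Eq.~\eqref{heavy}, the regular heavy-quark branch covers a
neighborhood of the root. There $b_1=1/(2m_1)+O(1/m_1^2)$, and $F$ is analytic in
$(g,E,1/m_1)$. The implicit function theorem and the compactness of $I$ give
Eq.~\eqref{static}.

Through first order in $b_1$, the mass equation is
\[
\tfrac12ga\,\big[\K_{11}+\tfrac12b_1b\,\K_{12}\K_{21}\big]=1 .
\]
To expand Eq.~\eqref{K} we use
\[
L_k(1-\C WL_k)^{-1}=
\frac{1}{1-\C(w_++w_-)-(k^2-1)\C^2w_+w_-}
\begin{pmatrix}1+(k^2-1)\C w_-&k\\k&1+(k^2-1)\C w_+\end{pmatrix}
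\]
and its counterpart with $W\to-\widetilde W$. In both channels $\sum dk=-\sum d\tau=\kappa$.
It follows that $\K_{12}=\kappa k_{12}$ and $\K_{21}=\kappa k_{21}$ at $b_1=0$. The
channel-dependent part of $\K_{11}$ at first order is
\[
b_1b\,\Big[-\kappa^2\rho^2X(g-a)+\sigma(1+z)\sum d\tau k-\sigma^2zab\sum dk^2\Big].
\]
The triple $(\kappa^2,\sum d\tau k,\sum dk^2)$ equals $(9,-3,3)$ for PS and $(1,5,11)$ for
V. The left side of the mass equation is thus larger for PS by $4b_1gabH$. Therefore
\[
M_{\rm V}-M_{\rm PS}=4b_1gabH\,\omega'(g)/\Phi'(g)+O(1/m_1^2).
\]
Multiplying by $M_{\rm V}+M_{\rm PS}=2m_1+O(1)$ gives Eq.~\eqref{hfs}.

(ii) By uniform convergence, the maximum of $M(E)$ on $I$ is interior for large $m_1$ and
equals $m_1+\Lb_*+O(1/m_1)$. Differentiating $F(M(E)-E,E)=0$ there gives $F_1=F_2$.
Moreover, $F_1=-\Phi'/\omega'+O(1/m_1)\ne0$. So the solution is number conserving, and
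$1-\eta=E/M=O(1/m_1)$. The difference of the V and PS maxima lies between the values of
$M_{\rm V}(E)-M_{\rm PS}(E)$ at the two maximizers. If $E_*$ is unique, both maximizers
tend to it, which proves the last claim.

(iii) Let $h=\C/\xi-3/(1-2\xi)$ and $Q=(1-2\xi)(1+4\xi)$. The sum and the difference of the
equations~\eqref{gap} are
\begin{equation}\label{sumdiff}
2m_2=(a+b)\Big[h-\frac{1+4\xi}\Delta\Big],\qquad
2E=(a-b)\Big[h+\frac{1-4\xi}\Delta\Big].
\end{equation}
For $m_2=0$ they have the explicit solution
\begin{equation}\label{param}
\Delta=\frac{1+4\xi}h,\qquad ab=\frac\xi\C,\qquad a-b=\sqrt{\frac{\Delta-Q}\C},\qquad
E=\frac{a-b}\Delta ,
\end{equation}
which starts from $E=0$ at $\xi_0=\C/(4+2\C)\approx0.1016$.

On $[\xi_0,0.109]$, with primes now denoting $d/d\xi$, we have
\[
0<h<1.35,\quad h'<-40,\quad \Delta<1.71,\quad \Delta'>4/h>2.9,\quad Q>1.12,\quad 0<Q'<0.4 .
\]
Thus $a-b$ and $ab$ increase with $\xi$, and so does $a$. Also
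\[
\Delta^3(\C E^2)'=\Delta'(2Q-\Delta)-Q'\Delta>2.9\times0.53-0.4\times1.71>0 .
\]
At fixed $a-b$, the first bracket in Eq.~\eqref{sumdiff} has a negative $\xi$-derivative.
Along the curve~\eqref{param}, $dE/d(a-b)>0$, including at $\xi_0$. The Jacobian is
therefore invertible, and the curve is the regular branch.

Let $I$ correspond to $0.105\le\xi\le0.109$. There $0.40<\C a^2<0.79$, so part (i) applies.
Substituting Eq.~\eqref{param} into Eq.~\eqref{Phi}, and using that $\Phi$ and $\omega$
increase, we find
\begin{align*}
\xi=0.105:&\quad\Phi(1.610)>1.0004, &&\text{so }\Lb<0.5610,\\
\xi=0.107:&\quad\Phi(1.418)<0.9996, &&\text{so }\Lb>0.5699,\\
\xi=0.109:&\quad\Phi(1.321)>1.0004, &&\text{so }\Lb<0.5685 .
\end{align*}
Hence the maximum exceeds both end values. All inequalities used are strict and the
Jacobian is invertible, so they persist under small changes of $\C$ and $m_2$.
\end{proof}

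\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
$\xi$&$E$&$a$&$b$&$g$&$\Lb$&$\mathcal H$\\\hline
0.105&0.4882&0.8864&0.2323&1.609&0.5601&\\
0.106&0.5372&0.9749&0.2132&1.500&0.5690&0.99\\
0.107&0.5751&1.0623&0.1975&1.419&0.5704&1.23\\
0.108&0.6043&1.1503&0.1841&1.360&0.5687&1.43\\
0.109&0.6264&1.2400&0.1724&1.320&0.5678&
\end{tabular}
\caption{The heavy-quark limit for $\C=0.51$ and $m_2=0$, in units of $\G$.}
\label{statictab}
\end{table}

Interpolation in Table~\ref{statictab} places the maximum at $\xi\approx0.1068$, with
\begin{equation}
\Lb_*\approx0.570\,\G\approx0.39\ {\rm GeV},\qquad
M_{\rm V}^2-M_{\rm PS}^2\approx1.18\,\G^2\approx0.56\ {\rm GeV}^2 .
\end{equation}
No parameter was readjusted. The measured splittings are about $0.55$~GeV$^2$ for $D$ mesons
and $0.49$~GeV$^2$ for $B$ mesons. Continuing the table to $\xi=0.110$, where
$\Lb\approx0.574$, reveals a shallow minimum near $\xi=0.109$. This second stationary point
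lies only 2~MeV below the maximum, although its hyperfine coefficient is larger.

Theorems~\ref{RL} and \ref{main} together show that the correction to RL truncation stays
finite as $m_1\to\infty$. It tends to $\Lb_*-m_2$, which is the entire excess of the meson
mass over the current-quark masses. It looks small in percent only because the heavy-quark
mass dominates the denominator.

\section{Conclusions}

In this scheme the dependence on the momentum partitioning measures a violation of quark
number. Requiring the correct quark numbers replaces the continuous 10--15\% ambiguity of
\cite{GHK1} by the stationary masses of Eq.~\eqref{crit}. The only residual ambiguity we
found at physical masses is a choice between two $B$ masses that differ by 1.3\%.

With the resummed vertex we proved the mass predictions of heavy-quark symmetry: a common
finite $\Lb_*$ for the pseudoscalar and vector states, and a $1/m_Q$ splitting between them.
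RL truncation has no number-conserving solution with the same kinematics. In this model,
vertex dressing is therefore needed for a heavy-light meson to have the usual heavy-quark
limit. This qualifies the favorable assessment of RL truncation in \cite{GHK1,GHK2}.

Our results concern the real regular branch of the model. We have not classified all
stationary points at $n=\infty$, and the uniqueness of the maximum in
Table~\ref{statictab}, used for the quoted splitting, rests on the tabulated values. Nor
have we shown that solutions for a smooth interaction approach these points as its width
goes to zero. That limit is the natural next question.

\end{document}
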